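\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\C P}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathscr F}
\newcommand{\cO}{\mathcal O}
\newcommand{\uA}{\underline A}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\hG}{\widehat G}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\infl}{inf}

\begin{document}
\title[Chern classes and finite generation]{Chern classes and finite generation in equivariant ordinary cohomology}
\author{Claude}
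\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Lie group $G$, we construct Chern classes of complex $G$-vector bundles in ordinary $G$-cohomology with Burnside ring coefficients, and we show that the cohomology of a finite complex, graded on sums of given bundles, is finitely generated over them. In particular, for every finite $G$ the positive cone of the $RO(G)$-graded cohomology of a point is a finitely generated ring. We determine exactly which cones of gradings are Noetherian for all coefficients, and we prove a finite generation theorem for the classifying spaces $B_GK$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Chern classes do two jobs in nonequivariant topology. They are the basic invariants of complex vector bundles, and they control the size of cohomology rings. Venkov \cite{Ve} showed that the cohomology of the classifying space of a compact Lie group is finitely generated over the Chern classes of a faithful representation, and much of group cohomology rests on this fact. In equivariant ordinary cohomology, both jobs have been done only for special groups.

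The first obstacle is the grading, since the fibers of a $G$-bundle need not all be the same representation. Costenoble and Waner \cite{CW} removed it by enlarging $RO(G)$ so that every bundle has a dimension and a Thom class. Costenoble \cite{Co}, extending the work of Lewis \cite{Le}, then calculated the cohomology of $B_GU(1)$ in this grading for $G=\Z/p$, as a step toward a theory of characteristic classes. Later calculations treat $BU(2)$, $BT^2$ and $BO(1)$ for $G=\Z/2$ \cite{CH1,CH2,BLMPT} and, in $RO(G)$ grading, projective spaces for cyclic groups \cite{BDK}.

All of these calculations rely on knowing the cohomology of a point, which is the second obstacle. That ring is unknown for most groups and is not finitely generated even for $\Z/p$. Its \emph{positive cone}, the part graded on actual representations plus integers, has been finitely generated in the cases calculated. See \cite{HK,HS,BG} for elementary abelian groups and \cite{DH} for cyclic groups. Miller \cite{Mi} studied this ring for an arbitrary $p$-group, with constant field coefficients, and conjectured that it is Noetherian.

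The goal of this paper is to do both jobs for all groups, without calculating the cohomology of a point. Part~\ref{part:one} fixes notation and constructs the Thom classes we need. In Part~\ref{part:two} we attach to a complex $G$-bundle $E$ of rank $n$ classes
\[
 c_i(E)\in H_G^{E-2(n-i)}(X;\uA),\qquad 0\le i\le n,
\]
where $G$ is any compact Lie group and $\uA$ is the Burnside ring Mackey functor. They satisfy the usual axioms (Theorem~\ref{thm:chern}). With constant $\Z$ coefficients, they freely generate the characteristic classes in gradings $kE+j$, $k\geq0$, that are defined for all groups at once (Theorem~\ref{thm:universal} and Corollary~\ref{cor:unique}). The class $c_0$ is not $1$, and in general none of the $c_i$ is invertible. The key point is that, for each subgroup, \emph{one} of them becomes invertible on geometric fixed points. They therefore behave like homogeneous coordinates on $\PP^n$.

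Part~\ref{part:three} contains the main results. Theorem~\ref{thm:main} says that, for a finite $G$-complex $X$, bundles $E_1,\dots,E_r$ over $X$, and any Mackey functor $T$ with finitely generated values,
\[
 \bigoplus_{k_1,\dots,k_r\ge0}\ \bigoplus_{j\in\Z}H_G^{k_1E_1+\dots+k_rE_r+j}(X;T)
\]
is a finitely generated module over the polynomial ring on the classes $c_i(E_s)$. So the positive cone is finitely generated for every finite group, with Burnside ring or constant coefficients (Corollary~\ref{cor:cone}); this includes Miller's conjecture. The remaining gradings are governed by coherent sheaves on projective space (Proposition~\ref{prop:sheaf}). Theorem~\ref{thm:sharp} gives a necessary and sufficient condition for a finitely generated cone in $RO(G)$ to be Noetherian for all coefficients. Theorem~\ref{thm:classifying} proves finite generation, in the cone of the regular representation, for the classifying space $B_GK$, for every finite $G$ and every compact Lie group $K$. We end with a comparison to \cite{Co}.

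These results do not give explicit module generators or bounds on their gradings. They also concern only those gradings of \cite{CW} that come from virtual bundles.

Several ideas here are borrowed. Reading off Chern classes from the Euler class of $E\otimes\cO(1)$ is classical, and Schwede \cite{Sch} used this device in equivariant bordism. For a one-dimensional representation of $\Z/p$ the expansion appears in \cite[\S6]{Co}, and classes of this shape for $G=\Z/2$ and small rank, suggested by Waner, appear in \cite{CH2}. Classes that become invertible at a given subgroup are central to \cite{BG} and \cite{Mi}. The proof of Theorem~\ref{thm:universal} imitates the usual calculation of the cohomology of $\PP^n$.

\part{Equivariant ordinary cohomology}\label{part:one}

\section{Gradings and coefficients}

Unless we say otherwise, $G$ is a compact Lie group and subgroups are closed. We work with genuine $G$-spectra \cite{LMS} and write $\Phi^L$ for geometric fixed points. A $G$-spectrum $Z$ is \emph{$m$-connective} if $\pi_j^LZ=0$ for all $j<m$ and all $L$. We use the following standard facts.
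\begin{enumerate}
\item The functor $\Phi^L$ preserves smash products and colimits, and takes the Thom spectrum $Y^\xi$ of a virtual $G$-bundle to $(Y^L)^{\xi^L}$. A $G$-spectrum is contractible, or $m$-connective, if and only if all its geometric fixed point spectra are.
\item The compact $G$-spectra are the dualizable ones. They form the thick subcategory generated by the orbits.
\item If $Z$ is $1$-connective and $\pi^L_jM=0$ for all $j>0$ and all $L$, then $[Z,M]^G=0$.
\end{enumerate}

A Mackey functor $T$ has an Eilenberg--Mac Lane spectrum $HT$. We write
\[
 H=H_G=H\uA=\tau_{\le0}S^0.
\]
This is a commutative ring spectrum and every $HT$ is an $H$-module. Because the fiber of $S^0\to H$ is $1$-connective, $\Phi^LH$ is connective with $\pi_0=\Z$. Let $\epsilon\colon\Phi^LH\to H\Z$ be the resulting ring map. For a homomorphism $f\colon G'\to G$, truncation gives a ring map $f^*H_G\to H_{G'}$, which is an equivalence if $f$ is injective. In particular, $H$ is an algebra over the inflation of $H\Z$.

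For a virtual $G$-bundle $\alpha$ over $X$, let
\[
 H_G^\alpha(X;T)=[X^{-\alpha},HT]^G.
\]
By the Thom isomorphism of \cite{CW}, this is the group defined there in the grading determined by $\alpha$. Coefficients are $\uA$ when not specified.

\begin{definition}
Let $\alpha_1,\dots,\alpha_r$ be virtual complex representations. For $k\in\N^r$, put $k\alpha=\sum_s k_s\alpha_s$. For an $H$-module $M$, let
\[
 \Gamma_\alpha(M)=\bigoplus_{k\in\N^r}\bigoplus_{j\in\Z}\pi_j^G(M\wedge S^{k\alpha}).
\]
We call $k$ the \emph{weight} and $j$ the \emph{degree}. Let $R_\alpha$ be the part of $\Gamma_\alpha(H)$ of even degree.
\end{definition}

The transposition of $S^{\alpha_s}\wedge S^{\alpha_s}$ is homotopic to the identity, because $U(2)$ is connected. Hence there are no sign ambiguities, $R_\alpha$ is a commutative ring, and $\Gamma_\alpha$ is a functor from $H$-modules to $R_\alpha$-modules. For $x\in\pi_j^G(H\wedge S^\beta)$, we write $M/x$ for the smash product over $H$ of $M$ with the cofiber of $x\colon\Sigma^jH\wedge S^{-\beta}\to H$. Iterating gives $M/(x_1,\dots,x_n)$.

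\begin{definition}
Let $\kk$ be a commutative Noetherian ring, acting on $M$ in the homotopy category of $H$-modules. We say that $M$ is \emph{$\kk$-finite} if $\bigoplus_j\pi_j^LM$ is a finitely generated $\kk$-module for every $L$. A Mackey functor $T$ of $\kk$-modules is $\kk$-finite if $HT$ is.
\end{definition}

By fact (2), if $M$ is $\kk$-finite then $\bigoplus_j[\Sigma^jZ,M]^G$ is finitely generated for every compact $Z$. It follows that $M\wedge S^\beta$ and $M/x$ are again $\kk$-finite.

We reduce statements about bundles to statements about representations by enlarging the group. Let $K$ be a compact Lie group, let $\hG=G\times K$, and let $\F$ be the family of subgroups $L\le\hG$ with $L\cap K=e$. Let $P$ be a $K$-free $\hG$-CW complex and let $X=P/K$. A virtual representation $\alpha$ of $\hG$ determines a virtual bundle over $X$, which we also call $\alpha$. Any finite list of virtual bundles over a $G$-complex arises in this way, from a product of frame bundles.

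\begin{lemma}\label{lem:frames}
Let $T$ be a Mackey functor for $G$, and let $M_P=F(P_+,\infl HT)$, where $\infl$ is inflation to $\hG$. Then $M_P$ is a module over $F(P_+,H_{\hG})$, it has no homotopy in positive degrees, and
\[
 \pi^{\hG}_{-j}(M_P\wedge S^\alpha)\cong H_G^{\alpha+j}(X;T).
\]
If $P$ is finite and $T$ is $\kk$-finite, then $M_P$ is $\kk$-finite.
\end{lemma}

\begin{proof}
Each $L\in\F$ maps injectively to $G$, so $\infl H_G\to H_{\hG}$ is an $L$-equivalence. Thus $F(P_+,\infl H_G)\simeq F(P_+,H_{\hG})$, which gives the module structure. The isomorphism is the adjunction between orbits of $K$-free spectra and inflation \cite[Ch.~II]{LMS}, applied to $X^{-\alpha}=(P_+\wedge S^{-\alpha})/K$. The other statements follow because $P$ has cells $\hG/L\times D^i$ with $L\in\F$, and $[Z,F(\hG/L_+,\infl HT)]^{\hG}=[Z,HT]^L$.
\end{proof}

\section{Thom classes}

We need only the following special case of the Thom classes of \cite{CW}.

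\begin{lemma}\label{lem:thom}
Let $Y$ be a $G$-CW complex with a fixed vertex $y$, such that every $Y^L$ is simply connected. For a virtual $G$-bundle $\xi$ over $Y$, there is a unique class
\[
 t_\xi\colon Y^\xi\to H\wedge S^{\xi_y}
\]
that restricts to the unit on $S^{\xi_y}$. The class $\epsilon\Phi^Lt_\xi$ is an integral Thom class for $\xi^L$.
\end{lemma}

\begin{proof}
Let $Z=(Y^\xi/S^{\xi_y})\wedge S^{-\xi_y}$. Each pair $(Y^L,y)$ is $1$-connected, so each $\Phi^LZ$ is $2$-connective. Hence $Z$ is $2$-connective and $[Z,H]^G=0=[Z,\Sigma H]^G$. This gives existence and uniqueness. The class $\epsilon\Phi^Lt_\xi$ restricts to a generator on one fiber, and $Y^L$ is connected.
\end{proof}

By uniqueness, these classes are multiplicative in $\xi$ and natural for homomorphisms of groups.

Suppose now that $Y$ is also a closed $G$-manifold, and that $E$ is a $G$-bundle over $Y$. Composing the Pontryagin--Thom collapse, the zero section and the Thom class gives an element
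\begin{equation}\label{eq:number}
 \langle E,Y\rangle\colon S^0\to Y^{-TY}\to Y^{E-TY}\to H\wedge S^{E_y-T_yY}.
\end{equation}
The functor $\Phi^L$ takes the first two maps to the corresponding maps for $(Y^L,E^L)$. So, when the real rank of $E^L$ equals $\dim Y^L$, the integer $\Phi^L\langle E,Y\rangle\in\pi_0\Phi^LH=\Z$ is, up to sign, the Euler number of $E^L$.

\part{Chern classes}\label{part:two}

\section{The Chern classes of a bundle}

Let $V$ be a unitary representation of $G$ of dimension $n$. Give $\CP^\infty$ and its line bundle $\cO(1)$ the trivial action, and let $\sigma\in H^2(\CP^\infty;\Z)$ be the Euler class of $\cO(1)$. Restricting $t_{V\otimes\cO(1)}$ to the zero section gives a class $c(V)\in H_G^V(\CP^\infty)$. Since $H$ is an algebra over the inflation of $H\Z$, we have
\[
 H_G^V(\CP^\infty)=\prod_{l\ge0}H_G^{V-2l}(\pt)\,\sigma^l.
\]
The terms with $l>n$ vanish, because $S^{2l-V}$ is then $1$-connective.

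\begin{definition}
The \emph{Chern classes} of $V$ are the elements
\[
 c_i(V)\in H_G^{V-2(n-i)}(\pt)=\pi^G_{2(n-i)}(H\wedge S^V)
\]
defined by $c(V)=\sum_{i=0}^nc_i(V)\sigma^{n-i}$.

Let $E$ be a complex $G$-bundle of rank $n$ over $X$, with frame bundle $P$, and let $\nu$ be the standard representation of $U(n)$, regarded as a representation of $\hG=G\times U(n)$. We define $c_i(E)\in H_G^{E-2(n-i)}(X)$ to be the image of $c_i(\nu)$ under $H_{\hG}\to F(P_+,H_{\hG})$, using Lemma~\ref{lem:frames}. Put $c(E)=\sum_i c_i(E)\sigma^{n-i}$.
\end{definition}

\begin{theorem}\label{thm:chern}
The Chern classes have the following properties.
\begin{enumerate}
\item They are natural for bundle maps and for homomorphisms of groups.
\item $c(E\oplus E')=c(E)\,c(E')$.
\item $c_n(E)$ is the Euler class of $E$, and $c(\C)=\sigma$.
\item When $G$ is trivial, they are the classical Chern classes.
\end{enumerate}
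\end{theorem}

\begin{proof}
For representations, (1) and (2) follow from the naturality and multiplicativity of the classes $t_\xi$. The statements for bundles follow by pulling back from $U(n)$ and $U(n)\times U(n')$. For (3), restrict to the basepoint of $\CP^\infty$. This sets $\sigma=0$ and takes $c(V)$ to the class of $S^0\to S^V$. The formula for $c(\C)$ is the definition of $\sigma$.

For (4), consider the image of $t_{\nu\otimes\cO(1)}$ in the Borel cohomology of $U(n)$. It restricts to the standard generator on a fiber, so it is the usual Thom class of $\nu\otimes\cO(1)$ over $BU(n)\times\CP^\infty$. The Euler class of that bundle is $\sum c_i\sigma^{n-i}$, with $c_i$ the classical Chern classes.
\end{proof}

\section{The geometric fixed points of the Chern classes}

\begin{proposition}\label{prop:unit}
If $\dim_\C V^L=m$, then $\Phi^Lc_{n-m}(V)$ is a unit in $\pi_0\Phi^LH=\Z$.
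\end{proposition}

\begin{proof}
The element $\Phi^Lc_{n-m}(V)$ lies in $\pi_{2m}(\Phi^LH\wedge S^{V^L})\cong\pi_0\Phi^LH$, where $\epsilon$ is an isomorphism. By Lemma~\ref{lem:thom}, $\epsilon\Phi^Lc(V)$ is the Euler class of $V^L\otimes\cO(1)$, which is $\sigma^m$. Now compare coefficients of $\sigma^m$.
\end{proof}

\begin{corollary}\label{cor:koszul}
For every $H$-module $M$, the module $M/(c_0(V),\dots,c_n(V))$ is contractible.
\end{corollary}

\begin{proof}
It is the smash product over $H$ of $M$ and the modules $H/c_i(V)$. For each $L$, one of the spectra $\Phi^L(H/c_i(V))$ is contractible.
\end{proof}

\section{The cohomology of a point for $U(n)$}

Let $\uZ$ be the constant Mackey functor, so that $H_G^*(X;\uZ)=H^*(X/G;\Z)$ in integer grading. The spectrum $H\uZ$ is an $H$-algebra, and we use the same names for the images of the Chern classes.

\begin{theorem}\label{thm:universal}
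For the standard representation $\nu$ of $U(n)$,
\[
 \bigoplus_{k\ge0}\bigoplus_{j\in\Z}H_{U(n)}^{k\nu+j}(\pt;\uZ)=\Z[c_0,c_1,\dots,c_n].
\]
\end{theorem}

\begin{proof}
For $-1\le s\le n$, let $N_s=H\uZ/(c_{s+1},\dots,c_n)$. Thus $N_n=H\uZ$, and $N_{-1}$ is contractible by Corollary~\ref{cor:koszul}. For $k\in\Z$, write $\Gamma_k(N)=\pi^{U(n)}_*(N\wedge S^{k\nu})$. There are long exact sequences
\begin{equation}\label{eq:les}
 \cdots\to\Gamma_{k-1}(N_s)\xrightarrow{c_s}\Gamma_k(N_s)\to\Gamma_k(N_{s-1})\to\Gamma_{k-1}(N_s)\to\cdots.
\end{equation}

We first claim that, for $0\le s\le n$,
\begin{equation}\label{eq:gap}
 \Gamma_0(N_s)=\Z\cdot1\qquad\text{and}\qquad\Gamma_k(N_s)=0\quad\text{for }-s\le k<0.
\end{equation}
For $1\le l\le n$, the group $\Gamma_{-l}(N_n)$ is the reduced cohomology of $S^{l\nu}/U(n)$. Taking Gram matrices identifies $S(l\nu)/U(n)$ with the set of positive semidefinite Hermitian $l\times l$ matrices of trace $1$. This set is convex, so its unreduced suspension $S^{l\nu}/U(n)$ is contractible. This proves \eqref{eq:gap} for $s=n$. If \eqref{eq:gap} holds for some $s\ge1$, then \eqref{eq:les} gives $\Gamma_k(N_{s-1})\cong\Gamma_k(N_s)$ for $-(s-1)\le k\le0$. The claim follows by descending induction.

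We now show, by ascending induction on $s$, that the map
\[
 \Z[c_0,\dots,c_s]\to\bigoplus_{k\ge0}\Gamma_k(N_s),\qquad f\mapsto f\cdot1,
\]
is an isomorphism. For $s=0$, the class $c_0$ acts invertibly because $N_{-1}$ is contractible, so the statement follows from \eqref{eq:gap}. For $s\ge1$, the inductive hypothesis shows that $\Gamma_k(N_s)\to\Gamma_k(N_{s-1})$ is onto for $k\ge0$. Hence \eqref{eq:les} breaks into short exact sequences for $k\geq0$. Compare these with the sequences given by multiplication by $c_s$ on the polynomial ring. Starting from $\Gamma_{-1}(N_s)=0$, induction on $k$ and the five lemma complete the proof.
\end{proof}

\begin{corollary}\label{cor:unique}
Fix $n$, $k\ge0$ and $j$. Suppose given a class $\theta(E)\in H_G^{kE+j}(X;\uZ)$ for every compact Lie group $G$ and every complex $G$-bundle $E$ of rank $n$, natural for bundle maps and homomorphisms. Then $\theta$ is a unique integral polynomial in $c_0,\dots,c_n$.
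\end{corollary}

\begin{proof}
Let $P$ be the frame bundle of $E$. Pullback from $(G,X)$ to $(G\times U(n),P)$ is an isomorphism in these gradings. It takes $\theta(E)$ to the pullback of $\theta(\nu)$ from $(U(n),\pt)$. So $\theta$ is determined by $\theta(\nu)$, and Theorem~\ref{thm:universal} applies.
\end{proof}

\part{Finite generation}\label{part:three}

\section{The cohomology of a finite complex}

\begin{theorem}\label{thm:modules}
Let $V_1,\dots,V_r$ be complex representations of a compact Lie group $G$, and let $M$ be a $\kk$-finite $H$-module. Then $\Gamma_V(M)$ is a finitely generated module over the polynomial ring $\kk[c_i(V_s)]$.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being the hypothesis. Let $c$ be any Chern class of $V_r$, and let $N$ be any $\kk$-finite $H$-module. We claim that $\Gamma_V(N)$ is finitely generated if $\Gamma_V(N/c)$ is.

Consider the module $Q=\Gamma_V(N)/c\,\Gamma_V(N)$, and let $Q'\subset Q$ be the submodule consisting of the weights with $k_r\ge1$. In such a weight we have the exact sequence
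\[
 \pi^G_*(N\wedge S^{kV-V_r})\xrightarrow{\ c\ }\pi^G_*(N\wedge S^{kV})\to\pi^G_*(N/c\wedge S^{kV}),
\]
whose first term is a summand of $\Gamma_V(N)$. So $Q'$ embeds in $\Gamma_V(N/c)$, and it is finitely generated because the polynomial ring is Noetherian. The quotient $Q/Q'$ is $\Gamma_{V_1,\dots,V_{r-1}}(N)$, which is finitely generated by the inductive hypothesis. Therefore $Q$ is finitely generated. Since $c$ raises $k_r$ by one and $k_r\ge0$, lifts of homogeneous generators of $Q$ generate $\Gamma_V(N)$. This proves the claim.

Let $n=\dim_\C V_r$. The modules $M/(c_{s+1}(V_r),\dots,c_n(V_r))$, for $-1\le s\le n$, are all $\kk$-finite. The one with $s=-1$ is contractible by Corollary~\ref{cor:koszul}, and the one with $s=n$ is $M$. Apply the claim $n+1$ times.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group, $X$ a finite $G$-CW complex, and $T$ a $\kk$-finite Mackey functor. Let $E_1,\dots,E_r$ be complex $G$-bundles over $X$, and let $\beta$ be a virtual $G$-bundle. Then
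\[
 \bigoplus_{k\in\N^r}\bigoplus_{j\in\Z}H_G^{\beta+k_1E_1+\dots+k_rE_r+j}(X;T)
\]
is a finitely generated module over $\kk[c_i(E_s)]$.
\end{theorem}

\begin{proof}
Let $P$ be the product of the frame bundles of all the bundles involved. It has the homotopy type of a finite $\hG$-CW complex, and $\beta$ and the $E_s$ come from representations of $\hG$. By Lemma~\ref{lem:frames}, we may apply Theorem~\ref{thm:modules} to $M_P\wedge S^\beta$.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $G$ be finite, with nontrivial irreducible real representations $U_1,\dots,U_r$. For a finite $G$-CW complex $X$ and a $\kk$-finite Mackey functor $T$, the positive cone
\[
 \bigoplus_{k\in\N^r}\bigoplus_{j\in\Z}H_G^{k_1U_1+\dots+k_rU_r+j}(X;T)
\]
is finitely generated over $\kk[c_i(U_s\otimes\C)]$. If $T$ is a Green functor of $\kk$-algebras, such as $\uA$ with $\kk=\Z$ or the constant functor $\underline{\kk}$, then the positive cone is a finitely generated Noetherian $\kk$-algebra.
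\end{corollary}

\begin{proof}
We have $U_s\otimes\C\cong2U_s$. So the positive cone is the direct sum of $2^r$ modules of the kind in Theorem~\ref{thm:main}, one for each $\beta=\sum e_sU_s$ with $e_s\in\{0,1\}$. The Chern classes are central, because their gradings are virtual complex representations.
\end{proof}

Here is a consequence that does not mention equivariant cohomology.

\begin{corollary}
Let $G$ be finite, let $V$ be a complex representation of dimension $n$, and let $\kk$ be a field. Then
\[
 \sum_{k,j\ge0}\dim\widetilde H_j(S^{kV}/G;\kk)\,x^kt^j=\frac{f(x,t)}{(1-x)(1-xt^2)\cdots(1-xt^{2n})}
\]
for a polynomial $f$. In particular, the total Betti number of $S^{kV}/G$ is a polynomial in $k$ for all large $k$.
\end{corollary}

\begin{proof}
Let $T$ be the Mackey functor with all values $\kk$ and all transfers the identity. Then $\pi^G_*(HT\wedge S^{kV})=\widetilde H_*(S^{kV}/G;\kk)$. Apply Theorem~\ref{thm:modules} and the Hilbert--Serre theorem, noting that $c_i(V)$ has weight $1$ and degree $2(n-i)$.
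\end{proof}

The nonnegative weights also govern the negative ones.

\begin{proposition}\label{prop:sheaf}
Let $V$ be a complex representation of dimension $n$, and let $M$ be $\kk$-finite. Let $\mathcal M$ be the coherent sheaf on $\PP^n_\kk=\operatorname{Proj}\kk[c_0,\dots,c_n]$ associated to $\Gamma_V(M)$. For every $k\in\Z$ there is a spectral sequence
\[
 H^s(\PP^n_\kk;\mathcal M(k))_j\Longrightarrow\pi^G_{j-s}(M\wedge S^{kV}),\qquad0\le s\le n,
\]
where the subscript $j$ refers to the degree.
\end{proposition}

\begin{proof}
Let $H[c_i^{-1}]$ be the telescope of multiplication by $c_i$. The smash product over $H$ of the maps $H\to H[c_i^{-1}]$ is an $(n+1)$-cube. Its total fiber is contractible, because each $\Phi^L$ takes one of these maps to an equivalence. So $M\wedge S^{kV}$ is the homotopy limit of a punctured cube of localizations. The homotopy groups of its vertices are the weight $k$ parts of the corresponding localizations of $\Gamma_V(M)$. Filtering by the number of inverted classes gives a spectral sequence whose first page is the \v Cech complex of $\mathcal M(k)$.
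\end{proof}

For $G$ finite, let $\rho=\C[G]$. Every element of $RO(G)$ has the form $W+k\rho$, with $W$ an actual representation and $k\in\Z$. So the proposition, applied to $M\wedge S^W$, gives a spectral sequence from the positive cone to each $RO(G)$-graded group.

\section{The cohomology in other cones}

In this section $G$ is finite. We state the result for virtual complex representations; this includes twice any element of $RO(G)$.

\begin{definition}
A virtual representation $\alpha$ is \emph{monotone} if $\dim\alpha^L\ge\dim\alpha^{L'}$ whenever $L\triangleleft L'\le G$ has prime index.
\end{definition}

We shall use three known results.
\begin{enumerate}
\item[(a)] (Dress \cite{Dr}.) Let $O^pL$ denote the smallest normal subgroup of $L$ of $p$-power index. The primitive idempotents $e_Q$ of $A(G)_{(p)}$ correspond to the conjugacy classes of subgroups with $O^pQ=Q$. The mark of $e_Q$ at $L$ is $1$ if $O^pL$ is conjugate to $Q$, and is $0$ otherwise. The same holds for $A(G)[1/|G|]$ if we read $O^pL$ as $L$.
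\item[(b)] (Dotzel and Hamrick \cite{DoH}; see also \cite[III.5]{tD}.) If $\alpha$ is a monotone virtual representation of a $p$-group and all $\dim\alpha^L\ge0$, then there is an actual real representation $U$ with $\dim U^L=\dim\alpha^L$ for all $L$.
\item[(c)] (tom Dieck and Petrie \cite{tDP}.) If $\dim\beta^L=0$ for all $L$, then the pairing $\pi_0^G(S^\beta)\otimes_{A(G)}\pi_0^G(S^{-\beta})\to A(G)$ is an isomorphism.
\end{enumerate}
When $G$ is a $p$-group, $A(G)_{(p)}$ is a local ring. In the situation of (c), some product of an element of $\pi_0^G(S^\beta)$ with an element of $\pi_0^G(S^{-\beta})$ is then a $p$-local unit, so $S^\beta$ is $p$-locally equivalent to $S^0$.

\begin{theorem}\label{thm:sharp}
For virtual complex representations $\alpha_1,\dots,\alpha_r$ of a finite group $G$, the following are equivalent.
\begin{enumerate}
\item Each $\alpha_s$ is monotone.
\item $\Gamma_\alpha(M)$ is a Noetherian $R_\alpha$-module for every $\Z$-finite $H$-module $M$.
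\item $\Gamma_\alpha(HT)$ is a Noetherian $R_\alpha$-module for every $\Z$-finite Mackey functor $T$.
\end{enumerate}
When these conditions hold, $R_\alpha$ is a finitely generated ring.
\end{theorem}

\begin{proof}
Clearly (2) implies (3). Taking $T=\uA$ in (3) shows that $R_\alpha$ is Noetherian. It is $\N^r$-graded with $A(G)$ in weight $0$, so it is then finitely generated.

{\bf (1) implies (2).}
It suffices to prove (2) after tensoring with each of the finitely many rings $\kk=\Z_{(p)}$, for $p$ dividing $|G|$, and $\kk=\Z[1/|G|]$. In the last case we read ``$p$-group'' as ``trivial group.'' Fix $\kk$, tensor everything with it, and fix an idempotent $e_Q$ as in (a). We must show that $e_Q\Gamma_\alpha(M)$ is Noetherian.

Choose $S$ so that $W=S/Q$ is a Sylow $p$-subgroup of $N_G(Q)/Q$. Suppose that $O^pL=Q$. Every point of $G/S$ fixed by $L$ lies in $N_G(Q)/S$, because $Q=O^pS$ is the only conjugate of $Q$ contained in $S$. The $p$-group $L/Q$ acts on $N_G(Q)/S$, whose order is a unit in $\kk$. So the mark of $[G/S]$ at $L$ is a unit. Hence $e_Q[G/S]$ is a unit in $e_QA(G)\otimes\kk$.

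Use a superscript $S$ for the corresponding constructions over $S$. For any submodule $N\subset e_Q\Gamma_\alpha(M)$, the Frobenius relation and the formula $\tr\res=[G/S]$ now give
\[
 N=\tr\bigl(R^S_\alpha\cdot\res N\bigr).
\]
So $N\mapsto R^S_\alpha\cdot\res N$ is injective and preserves inclusions. It therefore suffices to show that $e_Q\Gamma^S_\alpha(M)$ is Noetherian over $R_\alpha^S$.

For $L\le S$, the mark of $e_Q$ at $L$ is nonzero exactly when $L\ge Q$. Thus the $S$-spectra $e_QH$ and $e_QM$ are concentrated over $Q$. On such spectra, $\Phi^Q$ agrees with categorical fixed points and is a symmetric monoidal equivalence to $W$-spectra \cite[II.9]{LMS}. The $W$-spectrum $\Phi^Q(e_QH)$ is a commutative ring with homotopy only in degree $0$, so it is an $H_W$-algebra. Hence $M'=\Phi^Q(e_QM)$ is a $\kk$-finite $H_W$-module, and
\[
 e_Q\Gamma^S_\alpha(M)\cong\Gamma^W_{\alpha^Q}(M').
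\]
The ring $R^W_{\alpha^Q}$ acts on this module through $e_QR_\alpha^S$.

Each $\alpha_s^Q$ is a monotone virtual representation of the $p$-group $W$. By (b), there are an even integer $m$ and real representations $U_s$ having the same fixed set dimensions as $\alpha_s^Q+m$. Let $V_s=U_s\otimes\C$. By the remark following (c), $S^{2\alpha_s^Q}$ is $\kk$-locally equivalent to $S^{V_s-2m}$. These equivalences identify the part of $R^W_{\alpha^Q}$ having all weights even with $R^W_V$, up to a shift of degrees. They identify $\Gamma^W_{\alpha^Q}(M')$ with the direct sum of the modules $\Gamma_V^W(M'\wedge S^{e\alpha^Q})$, for $e\in\{0,1\}^r$. These are Noetherian by Theorem~\ref{thm:modules}.

{\bf (3) implies (1).}
Passing to a quotient module, we may assume that $r=1$. Suppose that $L\triangleleft L'$ has index $p$ and that $\dim\alpha^L<\dim\alpha^{L'}$. Put $C=L'/L$. Take the constant Mackey functor $\uZ$ for $C$, and regard it as a Mackey functor for $L'$ that vanishes on subgroups not containing $L$. Let $T$ be its coinduction to $G$. Then $T$ is a Green functor and
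\[
 \Gamma_\alpha(HT)\cong\bigoplus_{k\ge0}\pi_*^C\bigl(H\uZ\wedge S^{k\alpha^L}\bigr)
\]
as $R_\alpha$-algebras. The nontrivial part of $\alpha^L$ has negative dimension.

By the calculation of the cohomology of a point for $C$, as given in \cite[\S19]{Co}, the elements of positive weight in this algebra are sums of transfers from the trivial group and torsion classes. The torsion classes are the unit multiples of those called $e_1^{-m}\delta\xi_1^{-n}$ there, and they occur in all large weights. They restrict to zero on the trivial group, and the product of any two of them is zero. So they span a submodule that is annihilated by all elements of positive weight and is nonzero in infinitely many weights. This submodule is not finitely generated.
\end{proof}

\section{The cohomology of $B_GK$}

Let $G$ be a finite group of order $g$, and let $\rho=\C[G]$. Let $K$ be a compact Lie group with a faithful unitary representation $\nu$ of dimension $n$. With $\hG$ and $\F$ as before, the classifying space for $G$-equivariant principal $K$-bundles is $B=B_GK=E\F/K$. It is not a finite complex, and the Chern classes of $\rho$ no longer suffice.

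\begin{theorem}\label{thm:classifying}
There are classes $p_i\in H_G^{i\rho}(B)$, for $1\le i\le n$, with the following property. For every virtual representation $\alpha$ of $G\times K$, every $\kk$-finite Mackey functor $T$, and every integer $J$,
\[
 \bigoplus_{k\ge0}\bigoplus_{j\le J}H_G^{\alpha+k\rho+j}(B;T)
\]
is a finitely generated module over $\kk[c_0(\rho),\dots,c_g(\rho),p_1,\dots,p_n]$. In particular, $\bigoplus_{k,j\ge0}H_G^{k\rho-j}(B_GK)$ is a finitely generated ring.
\end{theorem}

For $G$ trivial this is Venkov's theorem. For the proof we work with $\hG$-spectra, and we begin by constructing the classes.

Let $Y_l=\prod_{h\in G}\CP^l$, with $G$ permuting the factors and $K$ acting trivially. Let $E_l=\bigoplus_{h\in G}\nu\otimes\cO(1)_h$, where $\cO(1)_h$ is pulled back from the $h$th factor. The fixed sets of $Y_l$ are products of projective spaces, hence are simply connected. At a diagonal point, the tangent space is $l\rho$ and the fiber of $E_l$ is $\nu\otimes\rho$. So \eqref{eq:number} defines elements
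\[
 d_i=\langle E_{n-i},Y_{n-i}\rangle\in\pi_0^{\hG}\bigl(H\wedge S^{\nu\otimes\rho-(n-i)\rho}\bigr),\qquad0\le i\le n.
\]

\begin{lemma}\label{lem:d}
If $L\le\hG$ and $\dim_\C\nu^{L\cap K}=n-i$, then $\Phi^Ld_i$ is a unit.
\end{lemma}

\begin{proof}
Let $l=n-i$, and let $m$ be the index of the image of $L$ in $G$. The group $L$ permutes the factors of $Y_l$ with $m$ orbits, and with stabilizers $L\cap K$. Hence $Y_l^L=(\CP^l)^m$, and $E_l^L$ is the external sum of $m$ copies of $\nu^{L\cap K}\otimes\cO(1)$. Its Euler number is $(\sigma^l[\CP^l])^m=1$.
\end{proof}

In particular, $\Phi^Ld_0$ is a unit for all $L\in\F$. So $d_0$ is invertible in the graded homotopy of $F(E\F_+,H)$, and we may define
\[
 p_i=d_i/d_0\in\pi_0^{\hG}\bigl(F(E\F_+,H)\wedge S^{i\rho}\bigr)=H_G^{i\rho}(B).
\]
Let $M=M_{E\F}\wedge S^\alpha$, in the notation of Lemma~\ref{lem:frames}.

\begin{lemma}\label{lem:bounded}
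\hspace{1em}
\begin{enumerate}
\item For every virtual representation $\beta$ of $\hG$ and every $J$, the $\kk$-module $\bigoplus_{j\ge -J}\pi_j^{\hG}(M\wedge S^\beta)$ is finitely generated.
\item The module $M/(d_1,\dots,d_n)$ is $\kk$-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_N$ be the manifold of isometric embeddings of $\nu$ in $N\rho$, for $N\geq n$. It is compact, and it is $K$-free because $\nu$ is faithful. For $L\in\F$, the set $P_N^L$ is a product of complex Stiefel manifolds and is $2(N-n)$-connected. So $E\F=\bigcup_NP_N$, and the connectivity of $E\F/P_N$ tends to infinity with $N$. Since $M_{E\F}$ has no homotopy in positive degrees, the groups in (1) are unchanged if we replace $E\F$ by $P_N$ for $N$ large. Now (1) follows from Lemma~\ref{lem:frames}.

For (2), let $D$ be the dual of the compact $H$-module $H/(d_1,\dots,d_n)$. If $L\notin\F$, then $\dim_\C\nu^{L\cap K}<n$, so $\Phi^LD$ is contractible by Lemma~\ref{lem:d}. Hence $D\simeq D\wedge E\F_+$. Because $D$ is compact, it is a retract of $D\wedge(P_N)_+$ for some $N$. It follows that $M/(d_1,\dots,d_n)\simeq F_H(D,M)$ is a $\kk$-linear retract of
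\[
 F_H(D\wedge(P_N)_+,M)\simeq(M_{P_N}\wedge S^\alpha)/(d_1,\dots,d_n),
\]
which is $\kk$-finite by Lemma~\ref{lem:frames}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classifying}]
For $0\le s\le n$, let $N_s=M/(d_{s+1},\dots,d_n)$. These are modules over $F(E\F_+,H)$. Since $d_0$ acts invertibly on them, there are cofibration sequences
\[
 N_s\wedge S^{-s\rho}\xrightarrow{\ p_s\ }N_s\to N_{s-1}.
\]
Let $\Gamma_s$ be the part of $\Gamma_\rho(N_s)$ of degree at least $-J$. It is a module over the polynomial ring in the statement, because the $c_i(\rho)$ have nonnegative degree and the $p_i$ have degree $0$. The module in the statement is $\Gamma_n$.

By Lemma~\ref{lem:bounded}(2) and Theorem~\ref{thm:modules}, $\Gamma_\rho(N_0)$ is finitely generated. Hence so is its submodule $\Gamma_0$. Suppose that $\Gamma_{s-1}$ is finitely generated. Because $p_s$ has degree $0$, the part of $\Gamma_s/p_s\Gamma_s$ of weight at least $s$ embeds in $\Gamma_{s-1}$. Each of the finitely many remaining weights is a finitely generated $\kk$-module, by Lemma~\ref{lem:bounded}(1) and the cofibration sequences. So $\Gamma_s/p_s\Gamma_s$ is finitely generated. Since $p_s$ has positive weight, $\Gamma_s$ is finitely generated. The theorem follows by induction on $s$.
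\end{proof}

\section{Comparison to Costenoble's calculation for $\Z/p$}

Let $G=\Z/p$, and let $\C_k$ be the character on which a generator acts by $e^{2\pi ik/p}$. In \cite[\S6]{Co}, the Euler class of $\C_k\otimes\cO(1)$ over $\CP^\infty$ is found to be $e_k+\xi_k\sigma$. So $c_0(\C_k)=\xi_k$ and $c_1(\C_k)=e_k$.

With constant $\Z$ coefficients, \cite[\S19]{Co} gives
\[
 \Gamma_{\C_1}(H\uZ)=\Z[\xi_1,e_1]/\langle pe_1\rangle.
\]
The sheaf of Proposition~\ref{prop:sheaf} is therefore the structure sheaf of the union, in $\PP^1_\Z$, of the section $e_1=0$ and the fiber over $p$. In negative weights, its $H^0$ accounts for the transfers, and its $H^1$ accounts for the classes $e_1^{-m}\delta\xi_1^{-n}$.

Now let $\omega$ be the canonical bundle over $B_GU(1)$. The generators $\chi^ic$ of \cite{Co} are the classes $c_1$ of the bundles $\omega\otimes\C_{-i}$. The classes $c_0$ of these bundles are the elements $\bar\xi^{\chi^i\omega-2}$ of \cite[\S8]{Co}, since the latter are characterized by their restrictions to the fixed set. When $p=2$, these four Chern classes are exactly the four generators found in \cite[\S10]{Co}. Finally, the class $p_1$ of Theorem~\ref{thm:classifying} is the Euler class $\prod_i\chi^ic$ of $\rho\otimes\omega$, moved to grading $\rho$ by the unit $d_0^{-1}$. This product is the polynomial generator of the $RO(G)$-graded cohomology discussed in \cite[\S11]{Co}.

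\end{document}
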